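# Reciprocity and phase transitions in directed geometric networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In- and out-degrees, reciprocity, and clustering are basic descriptors of directed networks, and a null model should control them together. The interacting directed $\mathbb S^d$ model, in which links are fermions coupled to their reverses, is a maximum entropy candidate for this task. So far, its degrees could be prescribed only for fully correlated in- and out-energies and inverse temperatures $\beta>d$. This paper solves the model at every temperature. We prove that any joint distribution of expected in- and out-degrees with finite mean, together with any reciprocity $0<r<r_{\max}=\langle\min(\kappa^+,\kappa^-)\rangle/\langle\kappa^+\rangle$, is realized by essentially unique node energies and a single interaction energy. No ensemble can exceed $r_{\max}$, and the previous geometric model for general degrees typically falls short of it. At fixed reciprocity there are three phases. For $d/2<\beta\le d$, one-way links are long-ranged while reciprocal pairs remain local, so the whole network stays clustered up to twice the usual critical temperature.

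## I. Introduction

Interactions in many complex systems have a direction, and the networks that represent them mix one-way links with reciprocal ones [1]. The fraction of reciprocated links usually differs from what chance predicts [2], and it coexists with heterogeneous degrees and abundant triangles. These features constrain one another. To decide whether an observed pattern is significant, one needs ensembles that fix them jointly and assume nothing else.

Maximum entropy ensembles with reciprocity go back to Holland and Leinhardt [3] and were later developed within statistical mechanics [4,5]. In sparse graphs without geometry, finite reciprocity requires a coupling of order $\ln N$ [6]. Clustering can be obtained by placing the nodes in a metric space, as in the $\mathbb S^d$ model [7], which is clustered for $\beta>d$ and undergoes an anomalous transition at $\beta=d$ [8–10]. Allard, Serrano, and Boguñá [11] combined geometry and reciprocity by fixing the probability of each directed link and then correlating the two directions. Their construction handles general degrees, but the fixed link probabilities put a ceiling on reciprocity.

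Boguñá and Serrano [12] derived a maximum entropy alternative, the interacting directed $\mathbb S^d$ model (I-DSM). In this model, each degree of a node depends on both of its energies through nonlinear integral equations, which they solved for fully correlated energies and $\beta>d$. This leaves open which degrees and reciprocities the model can produce, and what happens at higher temperatures. A related observation comes from multiplex networks. Van der Kolk *et al.* [13] found that the links common to two $\mathbb S^1$ layers with the same coordinates have an effective inverse temperature $2\beta$, and form a clustered graph down to $\beta=1/2$. For $\beta<1$, however, those links are a vanishing fraction of the total, and each layer remains unclustered.

In this paper, we solve the I-DSM for arbitrary degree distributions with finite mean, including scale-free ones, and at all temperatures. We show that a uniform interaction reaches every reciprocity strictly between zero and the bound imposed by the degrees. We also show that, at fixed reciprocity, the doubling of $\beta$ seen in Ref. [13] produces a new phase of the entire network, whose parameters follow from a law of mass action.

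## II. General formalism

### A. Interacting fermions in a metric space

We place $N$ nodes independently and uniformly on a flat $d$-dimensional torus of volume $N$. Each node independently receives a type $\kappa=(\kappa^+,\kappa^-)$, its target out- and in-degree, drawn from a distribution $\rho$. We assume only that $\kappa^\pm\ge0$ and

$$\langle\kappa^+\rangle=\langle\kappa^-\rangle\equiv\bar\kappa\in(0,\infty).$$

Primes refer to the second node of a pair. We write $\langle\cdot\rangle'$ for the average over its type and $\langle\cdot\rangle$ for the average over all types involved. Statements about types hold almost everywhere.

Following Ref. [12], a link $i\to j$ of length $x$ has energy $\varepsilon_{out}(\kappa_i)+\varepsilon_{in}(\kappa_j)+\ln x$, and a reciprocal pair has an additional energy $\Delta\varepsilon$. An *ensemble* consists of two size-independent functions $\varepsilon_{out}$ and $\varepsilon_{in}$, which may equal $+\infty$, together with a chemical potential $\mu$ and an interaction $\Delta\varepsilon$, which may depend on $N$.

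Let $\sigma=\beta/d$, and let $s=\Omega_dx^d$ be the volume of a Euclidean ball of radius $x$. Define

$$a=e^{-\beta\varepsilon_{out}},\quad b=e^{-\beta\varepsilon_{in}},\quad z=\Omega_d^{\sigma}e^{\beta\mu},\quad J=e^{-\beta\Delta\varepsilon}.$$

Given types and positions, different pairs of nodes are independent. The three occupied states of a pair have probabilities

$$P_\to=\frac{As^{-\sigma}}{Z},\qquad P_\leftarrow=\frac{Bs^{-\sigma}}{Z},\qquad P_\leftrightarrow=\frac{Cs^{-2\sigma}}{Z},\tag{1}$$

where $A=zab'$, $B=za'b$, $C=JAB$, and

$$Z=1+(A+B)s^{-\sigma}+Cs^{-2\sigma}.$$

Let $n^N_\alpha=\int P_\alpha\,d^dx$, integrated over the torus. The expected degrees of a node of type $\kappa$ are

$$k_N^+=(1-N^{-1})\langle n^N_\to+n^N_\leftrightarrow\rangle',\qquad k_N^-=(1-N^{-1})\langle n^N_\leftarrow+n^N_\leftrightarrow\rangle',$$

and the reciprocity is $r_N=\langle n^N_\leftrightarrow\rangle/\langle n^N_\to+n^N_\leftrightarrow\rangle$. We say that the ensemble *realizes* $(\rho,r)$ if $\langle|k_N^\pm-\kappa^\pm|\rangle\to0$ and $r_N\to r$ as $N\to\infty$.

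### B. Admissible reciprocities

The number of reciprocal partners of a node cannot exceed either of its degrees [14]. Taking expectations, any random directed network with these expected degrees satisfies

$$r\le r_{\max}\equiv\frac{\langle\min(\kappa^+,\kappa^-)\rangle}{\bar\kappa}.\tag{2}$$

Apart from the endpoints, this is the only restriction on the I-DSM.

**Main result.** *Let $d\ge1$, $\beta>0$, and $0<r<r_{\max}$.*

1. *There is an ensemble that realizes $(\rho,r)$. Its energies are unique up to additive constants. Once these are fixed, $\mu$ and $\Delta\varepsilon$ are unique up to terms that vanish as $N\to\infty$.*
2. *Its average clustering coefficient converges, and the limit is positive if and only if $\beta>d/2$.*
3. *Its entropy per link is bounded for $\beta>d$, is asymptotic to $(1-r)\ln N$ for $d/2<\beta<d$, and is asymptotic to $(1-r/2)\ln N$ for $\beta<d/2$.*

For comparison, the largest reciprocity of the model in Ref. [11], given by Eq. (11b) of its arXiv version, is

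$$r_*=\frac{\langle\min(\kappa^+\kappa'^-,\kappa^-\kappa'^+)\rangle}{\bar\kappa^2}.$$

Averaging first over the primed node gives $r_*\le r_{\max}$ by Jensen's inequality. Equality requires that, for each $\kappa$, the difference $\kappa^+\kappa'^--\kappa^-\kappa'^+$ does not change sign. Hence $r_*<r_{\max}$ whenever the ratio $\kappa^+/\kappa^-$ takes at least three values.

For independent exponential $\kappa^\pm$, one finds $r_*=1/3$ and $r_{\max}=1/2$. For independent and identically distributed lognormal $\kappa^\pm$, with $\ln\kappa^\pm$ of standard deviation $\varsigma$, one finds $r_*=\operatorname{erfc}(\varsigma/\sqrt2)$ and $r_{\max}=\operatorname{erfc}(\varsigma/2)$. The ratio $r_*/r_{\max}$ can therefore be arbitrarily small.

### C. Thermodynamic limit

Each occupied state has a weight $Ws^{-\tau}$, with $(W,\tau)$ equal to $(A,\sigma)$, $(B,\sigma)$, or $(C,2\sigma)$. We call the state *short-ranged* if $\tau>1$ and *long-ranged* otherwise. For short-ranged states, set $H_\tau=1$ and

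$$I_\tau=\int_0^\infty\frac{ds}{1+s^\tau}=\frac{\pi/\tau}{\sin(\pi/\tau)}.$$

For long-ranged states, set $H_\tau=\int_{s\ge1}s^{-\tau}d^dx$ over the torus. This is of order $N^{1-\tau}$ for $\tau<1$ and equals $\ln N+O(1)$ for $\tau=1$.

Write $\hat W=H_\tau W$. Since $P_\alpha\le Ws^{-\tau}/(1+Ws^{-\tau})$, we have

$$n_\alpha^N\le I_\tau \hat W^{1/\tau}\quad(\tau>1),\qquad n_\alpha^N\le1+\hat W\quad(\tau\le1).\tag{3}$$

Suppose that $\hat A$, $\hat B$, and $\hat C$ converge, and denote their limits by the same symbols. For short-ranged states, dominated convergence applies to $n^N_\alpha$. For long-ranged states, $W\to0$, so any fixed region $s<R$ contributes $o(1)$. Outside this region, $1\le Z\le1+o(1)+O(R^{-2\sigma})$, and letting $R\to\infty$ gives $n^N_\alpha\to\hat W$. Thus $n_\alpha^N\to n_\alpha$, where $n_\alpha=\int_0^\infty P_\alpha\,ds$ for $\sigma>1$, and

$$n_\to=\hat A,\qquad n_\leftarrow=\hat B,\qquad n_\leftrightarrow=g\,\hat C^{1/\eta}\qquad(\sigma\le1).\tag{4}$$

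Here $\eta=\max(1,2\sigma)$, with $g=I_{2\sigma}$ for $\sigma>1/2$ and $g=1$ otherwise.

The size dependence of an ensemble is contained in $\hat z=H_\sigma z$ and $\hat y=H_{2\sigma}Jz^2$, because $\hat A=\hat zab'$, $\hat B=\hat za'b$, and $\hat C=\hat y\,aba'b'$. The equations of state are

$$\langle n_\to+n_\leftrightarrow\rangle'=\kappa^+,\qquad\langle n_\leftarrow+n_\leftrightarrow\rangle'=\kappa^-,\qquad\langle n_\leftrightarrow\rangle=r\bar\kappa.\tag{5}$$

Any solution with positive constants $\hat z$ and $\hat y$ defines an ensemble that realizes $(\rho,r)$. This follows by dominated convergence, since $n^N_\alpha\le n_\alpha$ for $\sigma>1$, and $n^N_\alpha\le1+n_\alpha$ for $\sigma\le1$ by Eq. (3).

Conversely, let an ensemble realize $(\rho,r)$ with $0<r<1$. Then $ab>0$ for a positive fraction of the nodes. Suppose that $\hat z$ or $\hat y$ diverges along a subsequence. The linking probability $1-1/Z$ increases with each weight, and the limits above are unbounded in $\hat A$ and in $\hat C$. Therefore $\sum_\alpha n_\alpha^N$ diverges for pairs of such nodes. By Fatou's lemma the average degree diverges, which is a contradiction. Hence $(\hat z,\hat y)$ is bounded.

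Along any convergent subsequence, $n_\alpha^N\to n_\alpha$ boundedly on the pairs with $a,b,a',b'\le M$. The remaining pairs contribute at most

$$2\big\langle(\kappa^++\kappa^-)\mathbf 1_{\max(a,b)>M}\big\rangle+o(1)$$

to $\langle n_\alpha^N\rangle$, which is small for large $M$. So $n_\alpha^N\to n_\alpha$ in mean, and every limit point solves Eq. (5). It has $\hat y>0$ because $r>0$, and $\hat z>0$ because $r<1$.

Part 1 of the main result is thus reduced to showing that Eq. (5) has a solution, unique up to rescalings of $a$ and $b$ compensated by $\hat z$ and $\hat y$.

## III. Phases of the model

### A. Geometric phase, $\beta>d$

#### 1. Partition function

In this phase we absorb $z$ into $a$ and $b$. The limits $n_\alpha$ are the derivatives of

$$\Phi=\int_0^\infty\ln Z\,ds$$

with respect to $\ln A$, $\ln B$, and $\ln C$. For $C>0$, the partition function of a pair factorizes as $Z=(1+\omega_+s^{-\sigma})(1+\omega_-s^{-\sigma})$, with

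$$\omega_\pm=\sqrt C\,e^{\pm\theta},\qquad\cosh\theta=\frac{A+B}{2\sqrt C}.$$

The angle $\theta$ is either real, or imaginary with $|\theta|<\pi/2$. Two interacting fermions thus have the partition function of two free ones, possibly with complex conjugate energies.

Integration by parts gives $\int_0^\infty\ln(1+\omega s^{-\sigma})ds=\sigma I_\sigma\omega^{1/\sigma}$ for $\omega>0$, and analyticity extends this to $\operatorname{Re}\omega>0$. Therefore

$$\Phi=2\sigma I_\sigma C^{1/2\sigma}\cosh(\theta/\sigma),\tag{6}$$

and differentiation yields

$$n_\to=I_\sigma C^{1/2\sigma}\frac{A}{\sqrt C}\frac{\sinh(\theta/\sigma)}{\sinh\theta},\qquad n_\leftrightarrow=I_\sigma C^{1/2\sigma}\frac{\sinh(\theta-\theta/\sigma)}{\sinh\theta}.\tag{7}$$

These expressions evaluate the distance integrals of Ref. [12] for arbitrary energies.

#### 2. Existence of the energies

We obtain a solution by convex minimization, as is standard for finite exponential families (see Ref. [15] for the Holland–Leinhardt model). The difficulty here is that there may be infinitely many types with unbounded degrees. Write

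$$a=(\kappa^+)^\sigma e^u,\qquad b=(\kappa^-)^\sigma e^v,\qquad J=e^w,$$

with $u=0$ where $\kappa^+=0$ and $v=0$ where $\kappa^-=0$. On functions with finite $\langle\kappa^+|u|\rangle$ and $\langle\kappa^-|v|\rangle$, consider

$$F(u,v,w)=\tfrac12\langle\Phi\rangle-\langle\kappa^+u+\kappa^-v\rangle-\tfrac12r\bar\kappa w.\tag{8}$$

This functional is convex, and $F(0,0,0)=\sigma I_\sigma\bar\kappa^2$ is finite. It is invariant under $(u,v)\to(u+c,v-c)$, which we use to impose $\langle\kappa^+u\rangle=0$.

To show that $F$ confines its arguments, we split the target degrees into trial reciprocal and one-way parts,

$$m_0=\frac r{r_{\max}}\min(\kappa^+,\kappa^-),\qquad\xi_0^\pm=\kappa^\pm-m_0,$$

and define

$$q_1=\frac{\xi_0^+\xi_0'^-}{(1-r)\bar\kappa},\qquad q_2=\frac{m_0m_0'}{r\bar\kappa}.$$

Let $K=\kappa^+\kappa'^-$ and $K'=\kappa'^+\kappa^-$. Because $r<r_{\max}$, we have $(1-r/r_{\max})\kappa^\pm\le\xi_0^\pm\le\kappa^\pm$. Hence $q_1$ lies between two positive multiples of $K$. Also, $q_2\le\sqrt{KK'}/(r\bar\kappa)$.

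Set $U=u+v'$ and $X=u+v+u'+v'+w$. Since $\langle m_0\rangle=r\bar\kappa$ and $\langle\xi_0^\pm\rangle=(1-r)\bar\kappa$, Eq. (8) becomes

$$F=\langle G\rangle,\qquad G=\tfrac12\Phi-q_1U-\tfrac12q_2X.$$

Keeping a single occupied state in $Z$ shows that $\Phi\ge A^{1/\sigma}=Ke^{U/\sigma}$ and $\Phi\ge C^{1/2\sigma}=\sqrt{KK'}\,e^{X/2\sigma}$. For positive $U$ or $X$, these exponentials dominate the linear terms. For negative values, the linear terms are themselves positive. There is therefore a constant $M$ such that

$$G\ge q_1|U|+\tfrac12q_2|X|-M\big(K+\sqrt{KK'}\big).\tag{9}$$

The last term is integrable, because $\langle\sqrt{KK'}\rangle\le\langle K\rangle=\bar\kappa^2$.

Along a minimizing sequence, Eq. (9) bounds $\langle K|u+v'|\rangle$ and $\langle q_2|X|\rangle$. Jensen's inequality and $\langle\kappa^+u\rangle=0$ give

$$\bar\kappa\langle\kappa^-|v|\rangle\le\langle K|u+v'|\rangle.$$

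The triangle inequality then bounds $\langle\kappa^+|u|\rangle$. It also bounds $w$, through

$$r\bar\kappa|w|\le\langle q_2|X|\rangle+2\langle m_0(|u|+|v|)\rangle.$$

We now use Komlós' theorem [16]: a sequence bounded in $L^1$ of a finite measure has a subsequence whose Cesàro means converge almost everywhere to an integrable function. We apply it to $(u,v)$, viewed as one function on the disjoint union of the measure spaces $\kappa^+\rho$ and $\kappa^-\rho$, after passing to a subsequence on which $w$ converges. By convexity, the Cesàro means are still a minimizing sequence. By Eq. (9), Fatou's lemma applies to $G$, so their limit minimizes $F$.

A bounded perturbation of $(u,v,w)$ changes $\Phi$ by at most a bounded factor. Moreover, $\sum_\alpha n_\alpha\le\Phi$, because $1-1/Z\le\ln Z$. We may thus differentiate under the average in Eq. (8). Stationarity with respect to $u$, $v$, and $w$ gives exactly the three conditions in Eq. (5).

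#### 3. Uniqueness of the energies

Consider any solution of Eq. (5). Conditioned on the state of the reverse link, the odds of $i\to j$ are either $As^{-\sigma}$ or $JAs^{-\sigma}$. Integrating over $s$ and averaging over the second node, we get

$$\min(1,J)^{1/\sigma}I_\sigma a^{1/\sigma}\langle b^{1/\sigma}\rangle\le\kappa^+\le\max(1,J)^{1/\sigma}I_\sigma a^{1/\sigma}\langle b^{1/\sigma}\rangle,\tag{10}$$

and likewise for $\kappa^-$. It follows that $\langle a^{1/\sigma}\rangle$ and $\langle b^{1/\sigma}\rangle$ are finite and positive, and that every solution has the form used above with $u$ and $v$ bounded.

On the segment joining two solutions, $F$ is convex and has zero derivative at both ends, so it is constant. But $\Phi$ is strictly convex in the logarithms of the nonzero coefficients among $A$, $B$, and $C$. The two solutions therefore have the same $A$, $B$, and $C$. They have the same $J$ and differ only by $(a,b)\to(ca,b/c)$. This proves part 1 for $\beta>d$.

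The solution has a scaling property. With the other nodes fixed, $\langle\Phi\rangle'$ is strictly convex in $(\ln a,\ln b)$, and its gradient is $(\kappa^+,\kappa^-)$. The degrees of a node thus determine its $(a,b)$. Multiplying $(a,b)$ by $t^\sigma$ multiplies every $n_\alpha$ by $t$. Hence the reciprocated fraction of a node's links depends only on $\kappa^+/\kappa^-$, and not on how large its degrees are.

When $\kappa^+=\kappa^-$, the solution has $a=b\propto(\kappa^+)^\sigma$, and Eq. (7) gives the elementary relation

$$r=1-\frac{\tanh(\theta/\sigma)}{\tanh\theta},\qquad\cosh\theta=e^{\beta\Delta\varepsilon/2}.\tag{11}$$

At $\Delta\varepsilon=0$ this reduces to $r=1-d/\beta$, in agreement with Ref. [11] for $d=1$.

### B. Paired and non-geometric phases, $\beta\le d$

Let $\xi^+=\langle n_\to\rangle'$, $\xi^-=\langle n_\leftarrow\rangle'$, and $m=\langle n_\leftrightarrow\rangle'$ be the one-way and reciprocal degrees of a node. By Eq. (4),

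$$\xi^+=\hat z\,a\langle b\rangle,\qquad\xi^-=\hat z\,b\langle a\rangle,\qquad m=g\,\hat y^{1/\eta}(ab)^{1/\eta}\langle(ab)^{1/\eta}\rangle.$$

For a solution of Eq. (5), all these averages are finite and positive. Eliminating $ab$, we find

$$m^{\eta}=\lambda\,(\kappa^+-m)(\kappa^--m),\qquad\langle m\rangle=r\bar\kappa,\tag{12}$$

where $\lambda>0$ is the same for all nodes. This is a law of mass action for the binding of an outgoing and an incoming link into a pair. Geometry enters only through the exponent $\eta=\max(1,2\beta/d)$.

On the interval $[0,\min(\kappa^+,\kappa^-)]$, the left side of the first equation increases with $m$ and the right side decreases, so there is exactly one root. When $\kappa^+\kappa^->0$, this root increases continuously and strictly from $0$ to $\min(\kappa^+,\kappa^-)$ as $\lambda$ goes from $0$ to $\infty$. Otherwise it is zero. By dominated convergence, each $r\in(0,r_{\max})$ corresponds to exactly one $\lambda$.

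This determines $\xi^\pm=\kappa^\pm-m$, and hence $a$ and $b$ up to constant factors. Substitution shows that

$$a=\xi^+,\qquad b=\xi^-,\qquad\hat z=\frac1{(1-r)\bar\kappa},\qquad\hat y=\frac{\lambda^2}{(gr\bar\kappa)^\eta}\tag{13}$$

does solve Eq. (5), which completes the proof of part 1. The required interaction is

$$e^{-\beta\Delta\varepsilon}\simeq\frac{\lambda^2(1-r)^2\bar\kappa^2}{(gr\bar\kappa)^\eta}\,\frac{H_\sigma^2}{H_{2\sigma}}.\tag{14}$$

It grows as $(\ln N)^2$ at $\beta=d$, as $N^{2(1-\beta/d)}$ for $d/2<\beta<d$, as $N/\ln N$ at $\beta=d/2$, and as $N$ for $\beta<d/2$. The last scaling matches that of non-geometric graphs [6,12]. By uniqueness, a bounded interaction cannot realize any of these reciprocities when $\beta\le d$.

Equation (12) distinguishes these phases from the geometric one. Let $\kappa_<$ and $\kappa_>$ be the smaller and the larger of the two degrees of a node, with $\kappa_<>0$. Then

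$$\lambda\kappa_<\kappa_>(1-m/\kappa_<)^2\le m^\eta\le\kappa_<\kappa_>^{\eta-1},$$

and so

$$1-\frac m{\kappa_<}\le\lambda^{-1/2}\kappa_>^{\eta/2-1}.\tag{15}$$

For $\beta<d$ the exponent is negative. Hubs then reciprocate almost as many links as their degrees allow, however small the global reciprocity is.

In all phases, the numbers of partners of the three kinds are multinomial given the type of the node. They therefore converge to independent Poisson variables with means $\xi^+$, $\xi^-$, and $m$.

### C. Clustering

We consider the expected local clustering coefficient $\bar c_N$ of the undirected projection, where nodes with fewer than two neighbors count as zero [11]. Fix a node of type $\kappa\neq0$ at the origin. Given its number of neighbors $k$, their types and positions are independent, with a law proportional to $\sum_\alpha P_\alpha\,\rho(d\kappa')\,d^dx$. As in other hidden variable models [17], it follows that

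$$\bar c_N=\big\langle\Pr(k\ge2\,|\,\kappa)\,c_N(\kappa)\big\rangle,\tag{16}$$

where $c_N(\kappa)$ is the probability that two independent samples from this law are linked. The variable $k$ converges to a Poisson variable with mean $\kappa^++\kappa^--m$. Both factors in Eq. (16) are bounded, so it suffices to find the limit of $c_N(\kappa)$ for each type.

For a short-ranged state, the measure $P_\alpha\,\rho(d\kappa')\,d^dx$ converges in total variation, by dominated convergence. For a long-ranged state, its mass in any ball of radius $R$ is at most

$$\Big\langle\int_{s<1}P_\alpha\,d^dx+W\,\Omega_dR^d\Big\rangle',$$

which tends to zero uniformly in the center of the ball.

By Eq. (3), neighbors with $\max(a',b')>M$ carry little mass when $M$ is large, uniformly in $N$. Two nodes with $a,b\le M$ at a distance larger than $R$ are linked with probability $O(R^{-\beta})$, again uniformly in $N$. Taking $N$, $R$, and $M$ to infinity in this order shows that two neighbors are linked with vanishing probability if either comes from a long-ranged state.

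For $\beta\le d/2$, all states are long-ranged and $\bar c_N\to0$. For $\beta>d$, all states are short-ranged, and $c_N(\kappa)$ converges to an integral that is positive for a positive fraction of the nodes.

For $d/2<\beta\le d$, only pairs of reciprocal neighbors contribute. At any fixed distance, $P_\to$ and $P_\leftarrow$ vanish, while Eq. (13) gives

$$P_\leftrightarrow\to\frac1{1+\left(\dfrac{I_{2\sigma}\,r\bar\kappa\,s}{mm'}\right)^{2\sigma}}.\tag{17}$$

This is the undirected $\mathbb S^d$ model at inverse temperature $2\beta$, with hidden degrees $m$. Let $c^{\,\mathrm{und}}_{2\beta}(m)>0$ be the probability that two neighbors of a node of hidden degree $m>0$ are linked in that model. Then

$$\lim_{N\to\infty}c_N(\kappa)=\left(\frac m{\kappa^++\kappa^--m}\right)^2c^{\,\mathrm{und}}_{2\beta}(m).\tag{18}$$

Since $\langle m\rangle=r\bar\kappa>0$, the average clustering is positive, which proves part 2. In this *paired phase*, the triangles around a typical node consist of three reciprocal pairs.

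For identical nodes, Eq. (18) reads

$$\left(\frac r{2-r}\right)^2I_{2\sigma}^{-2}\iint f(\mathbf x)f(\mathbf y)f(\mathbf x-\mathbf y)\,d^dx\,d^dy,\qquad f=\frac1{1+s^{2\sigma}}.$$

Because $f\le\min(1,1/s)\in L^{3/2}(\mathbb R^d)$, Young's inequality and dominated convergence show that the integral has a finite positive limit as $\sigma\downarrow1/2$. In the same limit, $I_{2\sigma}\simeq1/(2\sigma-1)$. Clustering therefore vanishes as $(\beta-d/2)^2$, with the exponent found for the undirected transition [9].

### D. Entropy

Let $S$ be the Gibbs entropy of the links given types and positions, averaged over both, and let $L\simeq N\bar\kappa$ be the expected number of links. Then $S=\frac{N-1}2\langle\int h\,d^dx\rangle$, where $h$ is the sum of $-P\ln P$ over the four states of a pair. We treat the states separately.

The empty state contributes at most $\sum_\alpha n_\alpha^N$, since $-P\ln P\le1-P$.

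For a short-ranged state, choose $\epsilon>0$ with $\tau(1-\epsilon)>1$. The bounds $-P\ln P\le P^{1-\epsilon}/\epsilon$ and $P\le\min(1,Ws^{-\tau})$ show that its contribution is at most a constant times $W^{1/\tau}$, which has a bounded average. Thus $S/L$ is bounded for $\beta>d$.

For a long-ranged state with $\hat W>0$, the region $s<1$ contributes $O(1)$. For $s\ge1$, we have $-\ln P_\alpha=\ln(H_\tau s^\tau)+O(1)$. Under the normalized weight $s^{-\tau}/H_\tau$, the mean of $\ln(H_\tau s^\tau)$ is $\ln N+O(1)$ for $\tau<1$, and $\frac12\ln N+O(\ln\ln N)$ for $\tau=1$. As in Sec. II C, the factor $1/Z$ does not affect the leading order. The state therefore contributes $[n_\alpha\chi(\tau)+o(1)]\ln N$, where $\chi(\tau)$ equals $1$, $1/2$, and $0$ for $\tau<1$, $\tau=1$, and $\tau>1$, respectively.

Finally, Jensen's inequality gives

$$-\int P_\alpha\ln P_\alpha\,d^dx\le n_\alpha^N\ln N+1/e.$$

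Together with Eq. (3), this allows us to average the limits over types. We obtain

$$\lim_{N\to\infty}\frac S{L\ln N}=(1-r)\,\chi(\sigma)+\frac r2\,\chi(2\sigma),\tag{19}$$

which proves part 3 and also covers the two critical points. The coefficient of $\ln N$ jumps twice as the temperature rises: first when the one-way links delocalize, and then when the pairs do. Table I collects the results.

| | Geometric, $\beta>d$ | Paired, $d/2<\beta<d$ | Non-geometric, $\beta<d/2$ |
|---|---|---|---|
| One-way links | short-ranged | long-ranged | long-ranged |
| Reciprocal pairs | short-ranged | short-ranged | long-ranged |
| Order of $e^{-\beta\Delta\varepsilon}$ | $1$ | $N^{2(1-\beta/d)}$ | $N$ |
| Clustering | positive | positive | zero |
| Entropy per link | bounded | $(1-r)\ln N$ | $(1-r/2)\ln N$ |

*Table I. Phases of the I-DSM at fixed degree distribution and reciprocity $0<r<r_{\max}$.*

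## IV. Conclusions

The interacting directed $\mathbb S^d$ model can reproduce any joint distribution of expected in- and out-degrees with finite mean, and any reciprocity strictly between zero and the bound set by those degrees. A single interaction energy suffices at every temperature, and the parameters are essentially unique. For $\beta>d$, they minimize a convex functional whose integrand is known in closed form. For $\beta\le d$, they follow from one algebraic equation per node and one global constant.

Holding reciprocity fixed also changes the phase diagram. The transition at $\beta=d$ splits in two: the entropy becomes superextensive at $\beta=d$, while clustering survives down to $\beta=d/2$. The intermediate phase has two signatures that can be sought in data, namely triangles made of reciprocal pairs and hubs that saturate their reciprocity.

These results concern ensemble averages in the thermodynamic limit. Finite-size corrections, which can be large near the transitions of geometric models [9], have not been estimated here. Their calculation, and the extension to interacting layers of a multiplex, are natural next steps.
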